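\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The optimal gain of integrability for Euler-Riesz systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler-Riesz equations, compensated integrability, Wolff potentials, optimal transport}
\subjclass[2020]{35Q35, 35B45, 42B37, 31B15}

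\begin{abstract}
We prove that a repulsive Riesz force of any order $0<\alpha<d$ produces a gain of space-time integrability for all finite energy solutions of the Euler-Riesz system, with or without pressure. For the three-dimensional Coulomb force, the electric field is bounded in $L^{5/2}_{t,x}$ in terms of the mass and the energy alone. Consequently, the interaction energy does not concentrate and the force is weakly continuous. For $d\ge2$ and all but finitely many $\alpha$, the Coulomb case included, the exponents are optimal among energy conserving weak solutions of the pressureless system. We also show that the exponent $\gamma+1/d$, which compensated integrability provides for the pressure $\rho^\gamma$, is optimal among weak solutions of bounded energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the repulsive Euler-Riesz system on $(0,T)\times\R^d$,
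\begin{equation}\label{ER}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)+\rho\nabla K_\alpha*\rho=0,
\end{cases}
\qquad K_\alpha(x)=\frac{|x|^{\alpha-d}}{d-\alpha},
\end{equation}
for a density $\rho\ge0$ and a velocity $u$, where $0<\alpha<d$. The pressure is either $p(\rho)=\rho^\gamma$ with $\gamma>1$, or $p=0$. The natural a priori bounds are those on the mass and on the energy,
\[
\int\rho\rd x\le M,\qquad
\int\tfrac12\rho|u|^2+\tfrac1{\gamma-1}p(\rho)+\tfrac12\rho\,K_\alpha*\rho\rd x\le E.
\]

Following a computation of Serre \cite{S2}, Alves, Grafakos and Tzavaras \cite{AGT} wrote the force as $\rho\nabla K_\alpha*\rho=\nabla\cdot S_\alpha(\rho)$, where $S_\alpha(\rho)=\frac12J_\alpha(\rho,\rho)$ and
\begin{equation}\label{J}
J_\alpha(f,g)(x)=\int_0^1\!\!\int_{\R^d}f(x+(\theta-1)y)\,g(x+\theta y)\,|y|^{\alpha-d-2}\,y\otimes y\rd y\rd\theta.
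\end{equation}
Since $S_\alpha(\rho)$ is positive semi-definite, the theory of compensated integrability \cite{S1} applies and gives
\begin{equation}\label{serre}
\rho\in L^{\gamma+\frac1d}\big((0,T)\times\R^d\big).
\end{equation}
This gain comes entirely from the pressure, and only the sign of $S_\alpha(\rho)$ is used. Two questions remain. Does the repulsion produce a gain of its own, and how large can the gains be? The first was posed by Alves and Tzavaras \cite{AT} as the problem of pressure formation. We obtain the following answers.
\begin{enumerate}[(i)]
\item The repulsion produces a gain for every $0<\alpha<d$, with no assumption on the shape of the density. The gain is measured by a Riesz potential of $\rho$, and it rules out concentration of the interaction energy.
\item For $d\ge2$ this gain is optimal, except possibly at $d-1$ values of $\alpha$. Without pressure, mass and energy control no $L^p$ norm of the density itself with $p>1$.
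\item For $d\ge2$ the exponent in \eqref{serre} is optimal as well.
\end{enumerate}
The optimal exponents in (i) depend on an effective dimension $k\le d$, which decreases in steps as $\alpha$ grows. The reason is that the gas may collect near a $k$-plane, and the repulsion prevents this only when $k$ is small enough.

The results are stated in Section \ref{sec:results}. In Section \ref{sec:CI} we build a convex multiplier for the equations. Section \ref{sec:HA} bounds the interaction term from below and proves (i). Statements (ii) and (iii) are proved in Sections \ref{sec:opt} and \ref{sec:gamma}.

\section{Description of results}\label{sec:results}

Throughout, $s=d-\alpha$, and $k$ is the largest integer in $\{1,\dots,d\}$ such that
\begin{equation}\label{k}
s>k-1-\frac1k .
\end{equation}
Either $k=d$ or $s\le k-\frac1{k+1}$, so $s<k$ in all cases. We set
\begin{equation}\label{exponents}
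q=2+\frac1k,\qquad D=\frac{k(s+1)}{k+1},\qquad \beta=(d-D)\Big(1-\frac1q\Big),
\end{equation}
and note that $s<D<k$. For $d=3$ we have $k=3$ if $\alpha<\frac43$, $k=2$ if $\frac43\le\alpha<\frac52$, and $k=1$ otherwise. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $\alpha$.

\subsection{Main result}

\begin{definition}
Let $0<T\le\infty$. A \emph{Riesz flow} on $(0,T)$ consists of measurable functions $\rho\ge0$ and $u$, and a measurable positive semi-definite symmetric tensor $R$, such that
\[
A=\begin{bmatrix}\rho&(\rho u)^\top\\ \rho u&\rho u\otimes u+R+S_\alpha(\rho)\end{bmatrix}
\]
belongs to $L^1_{loc}\big(0,T;L^1(\R^d)\big)$ and $\nabla_{t,x}\cdot A=0$ in the sense of distributions. A \emph{weak solution} of \eqref{ER} is a Riesz flow with $R=p(\rho)I_d$.
\end{definition}

This is the divergence formulation of \cite{AGT}. The integrability of $A$ follows from the bounds on mass and energy. Smooth compactly supported solutions $f$ of the repulsive Vlasov-Riesz equation also give Riesz flows, with $R=\int(v-u)\otimes(v-u)f\rd v$.

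\begin{theorem}\label{main}
Let $d\ge1$, $0<\alpha<d$ and $M,P>0$. Every Riesz flow with $\int\rho\rd x\le M$ and $\int\rho|u|\rd x\le P$ for almost all $t$ satisfies
\begin{equation}\label{mainest}
\int_0^T\!\!\int_{\R^d}(K_\beta*\rho)^q\rd x\rd t\le C\,M^{\frac1k}P .
\end{equation}
If the energy is at most $E$, one may take $P=\sqrt{2ME}$.
\end{theorem}

If $\alpha<1+\frac1d$, then $k=d$, $q=2+\frac1d$ and $\beta=\alpha/q$. The formal limit $\alpha\to0$ is thus \eqref{serre} for the pressure $\rho^2$.

For the Coulomb force, $\alpha=2$ and $d\ge3$, one finds $k=d-1$ and $\beta=1$. Since $|\nabla K_2*\rho|\le CK_1*\rho$, the electric field belongs to $L^{2+1/(d-1)}_{t,x}$. In three dimensions,
\begin{equation}\label{coulomb}
\int_0^T\!\!\int_{\R^3}|\nabla K_2*\rho|^{5/2}\rd x\rd t\le C\,M\sqrt E .
\end{equation}
This holds for the Euler-Poisson system with or without pressure. It also holds for the Vlasov-Poisson system, with no dependence on any $L^p$ norm of $f$ with $p>1$.

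\subsection{Weak continuity of the force}

For a vector field $\xi$ and a density or measure $f$, let
\[
\delta_\xi(x,y)=\big(\xi(x)-\xi(y)\big)\cdot(x-y),\qquad
\V(f,\xi)=\iint\frac{\delta_\xi(x,y)}{|x-y|^{s+2}}f(x)f(y)\rd x\rd y .
\]
The field is \emph{monotone} on a set if $\delta_\xi\ge0$ there. If $f$ has finite energy and $\xi$ is $C^1$ with bounded gradient, a change of variables in \eqref{J} gives
\begin{equation}\label{virial}
\int S_\alpha(f):\nabla\xi\rd x=\tfrac12\V(f,\xi).
\end{equation}
The kernel of $\V$ is exactly as singular as that of the energy, so the energy bound alone does not allow one to pass to weak limits in the force. The gain of integrability removes this difficulty.

\begin{proposition}\label{compact}
Under the hypotheses of Theorem \ref{main}, for every $r>0$,
\begin{equation}\label{noconc}
\bigg\|\iint_{|x-y|<r}\frac{\rho(t,x)\rho(t,y)}{|x-y|^s}\rd x\rd y\bigg\|_{L^{1+1/k}(0,T)}
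\le C\big(M^2P^k\,r^{k-s}\big)^{\frac1{k+1}} .
\end{equation}
Moreover, let $\rho_n$ be densities of Riesz flows with common bounds $M,P$, and suppose that $\rho_n(t)$ converges weakly-$*$ to a measure $\mu_t$ for almost every $t$. Then
\[
\int_0^T\V(\rho_n(t),\xi(t))\rd t\to\int_0^T\V(\mu_t,\xi(t))\rd t
\qquad\text{for all }\xi\in C^1_c\big((0,T)\times\R^d;\R^d\big).
\]
\end{proposition}

\subsection{Optimality}

\begin{theorem}\label{sharp}
Let $d\ge2$, and suppose that $k=d$ or $s<k-\frac1{k+1}$. There exist $T,M,E>0$ and weak solutions $(\rho_n,u_n)$ of \eqref{ER} on $(0,T)$ with $p=0$ and the following properties. Each has a smooth positive density, mass at most $M$, and energy equal for almost all $t$ to a constant at most $E$. Furthermore,
\[
\inf_{0<t<T}\|K_b*\rho_n(t)\|_{L^p}\to\infty\qquad\text{and}\qquad\inf_{0<t<T}\|\rho_n(t)\|_{L^p}\to\infty
\]
whenever $1<p<\infty$ and $0<b<(d-D)(1-\frac1p)$.
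\end{theorem}

Hence in \eqref{mainest} one can neither lower $\beta$ nor raise $q$, whatever norm is taken in time. The Coulomb case is covered for all $d\ge3$. As the norms of $\nabla K_2*\rho_n$ and $K_1*\rho_n$ are comparable through the Riesz transforms, the exponent $5/2$ in \eqref{coulomb} cannot be raised.

\begin{theorem}\label{sharpgamma}
Let $d\ge2$, $0<\alpha<d$ and $\gamma>1$. There exist $T>0$ and weak solutions $(\rho_n,u_n)$ of \eqref{ER} on $(0,T)$ with pressure $\rho^\gamma$, and with uniformly bounded mass and energy, such that
\[
\int_0^T\!\!\int_{\R^d}\rho_n^p\rd x\rd t\to\infty\qquad\text{for every }p>\gamma+\tfrac1d .
\]
The same is true for the isentropic Euler system, in which the Riesz force is absent.
\end{theorem}

These two theorems concern weak solutions, and they do not exclude better bounds for classical ones. In Theorem \ref{sharpgamma} the energy is bounded, but we do not claim that it is monotone. At the values $s=k-\frac1{k+1}$ with $k<d$, Theorem \ref{main} holds and its optimality is left open.

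\subsection{Connections with earlier work}

The closest work is \cite{AT}. Compensated integrability bounds the time integral of $\int(\rho\det S_\alpha(\rho))^{1/d}\rd x$, and sharp lower bounds for this functional are proved there for log-concave densities supported in a ball. They yield estimates for solutions under the hypothesis that these properties persist in time. It is also shown in \cite{AT} that for general densities and $d\ge2$ the functional does not even control the mass in a ball. We therefore make no use of $\det S_\alpha(\rho)$. For Vlasov-Poisson solutions with bounded $f$, Wang \cite{W1} obtained $\rho\in L^2_{t,x}$; that gain is kinetic and degenerates for cold data. The optimality of Serre's inequality for general tensors was studied by De Rosa and Tione \cite{DT}.

Testing a positive tensor with a Brenier map is the device behind Serre's theorem \cite{S1}; see \cite{W2,HPZ} for recent uses of convex multipliers. Projections onto lines occur in the virial identities of Planchon and Vega \cite{PV}. The interaction Morawetz multiplier \cite{CKSTT} gives a cubic quantity with the homogeneity of the case $k=1$, which for $s\ge1$ is too weak to exclude concentration of the energy. Our reduction to non-flat cubes is in the spirit of work on Wolff energies such as \cite{JNRT}.

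The examples use the duality between monotone fields and positive stresses \cite{CW}, affine motions of a gas \cite{Sid}, a temporal corrector similar to that of \cite{CL}, and convex integration \cite{DS,CVY}.

\section{Compensated integrability}\label{sec:CI}

Let $\pi:\R^d\to\R^k$ be the projection onto some $k$ of the coordinates, and let $\pi_\#f$ denote the integral of $f$ over the remaining ones. Hessians of convex functions are taken pointwise, in the sense of Alexandrov. We use the following standard facts \cite{Bre,McC}.
\begin{enumerate}[(a)]
\item Let $F\ge0$ be bounded with compact support, and let $\Omega$ be a box of volume $\int F$. There is a Lipschitz convex function $\phi$ on the whole space such that $\nabla\phi\in\Omega$ almost everywhere and $\det\nabla^2\phi=F$ almost everywhere on $\{F>0\}$.
\item If $\psi$ is convex and $B$ is a ball, then $\int_{\{\nabla\psi\in B\}}\det\nabla^2\psi\le|B|$.
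\item The gradients and Hessians of the mollifications of a convex function converge almost everywhere to its gradient and Hessian.
\end{enumerate}
In (a) one takes the Brenier potential and replaces it by the supremum of its affine minorants with slope in $\Omega$.

\begin{lemma}\label{multiplier}
Consider a Riesz flow as in Theorem \ref{main}. Let $F(t,y)\ge0$ be bounded with compact support in $\R\times\R^k$, and let $X=\int F>0$. There are a Lipschitz convex function $\phi(t,y)$ and a measurable function $\kappa(t,y)\ge0$ such that
\begin{equation}\label{MA}
\kappa\det\nabla_y^2\phi=F\quad\text{almost everywhere on }\{F>0\},
\end{equation}
and such that the field $\xi(t,x)=\nabla_x[\phi(t,\pi x)]$ satisfies
\begin{equation}\label{budget}
\int_0^T\!\!\int\rho(t,x)\,\kappa(t,\pi x)\rd x\rd t+\frac12\int_0^T\V(\rho(t),\xi(t))\rd t\le C\,(XMP^k)^{\frac1{k+1}} .
\end{equation}
\end{lemma}

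\begin{proof}
Define $\lambda$ by $(2\lambda)^{k+1}=XMP^k$, and apply (a) with
$\Omega=[-\frac\lambda M,\frac\lambda M]\times[-\frac\lambda P,\frac\lambda P]^k$. Put
\[
\kappa=\inf_{v\in\R^k}\nabla^2\phi\,(1,v)\cdot(1,v).
\]
Where $\nabla^2\phi$ is positive definite, $\kappa$ is the Schur complement of $\nabla^2_y\phi$. This gives \eqref{MA}.

Let $\phi_\eps$ be a mollification of $\phi$ and set $\Phi_\eps(t,x)=\phi_\eps(t,\pi x)$. This function is convex and has bounded first and second derivatives. Take $0\le\zeta\le1$ in $C_c^\infty(0,T)$ with $\int|\zeta'|\le2$, and test $\nabla_{t,x}\cdot A=0$ with $\zeta\nabla_{t,x}\Phi_\eps$. A spatial cutoff can be removed because $\zeta A$ is integrable. We obtain
\[
\iint\zeta\,A:\nabla^2_{t,x}\Phi_\eps=-\iint\zeta'\rho\,(\partial_t\Phi_\eps+u\cdot\nabla_x\Phi_\eps)\le2(1+\sqrt k)\lambda .
\]
By \eqref{virial} and $R\ge0$, the left-hand side is at least
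\[
\iint\zeta\rho\,\nabla^2\phi_\eps(t,\pi x)(1,\pi u)\cdot(1,\pi u)+\frac12\int\zeta\,\V(\rho,\nabla_x\Phi_\eps)\rd t .
\]
All integrands are nonnegative, including the one in $\V$. We conclude by (c) and Fatou's lemma, letting first $\eps\to0$ and then $\zeta\to1$.
\end{proof}

\section{Dyadic harmonic analysis}\label{sec:HA}

Let $f\ge0$ be integrable on $\R^d$. For a dyadic cube $Q$ of side $\ell_Q$ we write
\[
m_Q=\int_Qf,\qquad a_Q=m_Q^{\,q}\,\ell_Q^{-s-1},\qquad \mathcal A(f)=\sum_Qa_Q ,
\]
and we discard the cubes with $m_Q=0$. Wolff's inequality \cite{HW} states that, for $1<q<\infty$, $q'=q/(q-1)$ and $0<\beta q'<d$,
\[
\int(K_\beta*f)^q\rd x\le C\int f(x)\int_0^\infty\Big(r^{\beta q'-d}\int_{B(x,r)}f\Big)^{q-1}\frac{\mathrm{d}r}{r}\rd x .
\]
For the exponents \eqref{exponents} we have $(d-\beta q')(q-1)=s+1$. If $x\in Q$ and $r\le\ell_Q$, the ball $B(x,r)$ is covered by $Q$ and its neighbors. Therefore
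\begin{equation}\label{wolff}
\int(K_\beta*f)^q\rd x\le C\mathcal A(f).
\end{equation}

In the next three lemmas $f$ is bounded and has compact support. Then $\mathcal A(f)<\infty$, because $d(q-1)>s+1$ and hence
\begin{equation}\label{finite}
\sum_{Q\ni x}m_Q^{q-1}\ell_Q^{-s-1}\le\sum_{\ell\in2^{\Z}}\min\{\|f\|_\infty\ell^d,\|f\|_1\}^{q-1}\ell^{-s-1}<\infty .
\end{equation}

\subsection{Flat cubes}

The following number measures how far the projection of $f\chi_Q$ is from lying in a hyperplane of $\R^k$:
\[
\nu_\pi(Q)=\frac1{\ell_Q^km_Q^{k+1}}\int_{Q^{k+1}}\big|\det\big(\pi(x_1-x_0),\dots,\pi(x_k-x_0)\big)\big|\prod_{i=0}^kf(x_i)\rd x_i .
\]

\begin{lemma}\label{flat}
There is $\eta=\eta(d,\alpha)>0$ such that the families $\mathcal N_\pi=\{Q:\nu_\pi(Q)\ge\eta\}$ satisfy
\[
\mathcal A(f)\le2\sum_\pi\sum_{Q\in\mathcal N_\pi}a_Q ,
\]
where $\pi$ runs over the $\binom dk$ coordinate projections.
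\end{lemma}

\begin{proof}
Let $h<1$ be a power of $2$. Call $Q$ \emph{flat} if at least half of its mass lies within distance $h\ell_Q$ of an affine subspace of dimension $k-1$. That mass is contained in at most $Ch^{1-k}$ dyadic subcubes of side $h\ell_Q$. By H\"older's inequality,
\[
\sum_{Q'\subset Q,\ \ell_{Q'}=h\ell_Q}a_{Q'}\ge c\,h^{(k-1)(q-1)-s-1}a_Q=c\,h^{k-1-\frac1k-s}a_Q .
\]
The exponent is negative by \eqref{k}. We fix $h$ so small that the right-hand side is at least $2a_Q$. Each $Q'$ arises from only one $Q$, so the flat cubes contribute at most half of the finite sum $\mathcal A(f)$.

Suppose that $Q$ is not flat. Given $x_0,\dots,x_{i-1}$ with $i\le k$, more than half of the mass of $Q$ lies at distance greater than $h\ell_Q$ from their affine span. Thus, on a set of tuples of product mass at least $2^{-k}m_Q^{k+1}$, the vectors $x_i-x_0$ span a parallelepiped of volume at least $(h\ell_Q)^k$. The Cauchy-Binet formula gives $\sum_\pi\nu_\pi(Q)\ge(h/2)^k$, and we take $\eta=(h/2)^k/\binom dk$.
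\end{proof}

\subsection{A lower bound for the interaction term}

Fix $\pi$ and a Lipschitz convex function $\psi$ on $\R^k$. Put $\Psi=(\nabla\psi)\circ\pi$ and $\xi=\nabla(\psi\circ\pi)$. The next estimate is an inequality of Korn type with respect to the measure $f\rd x$.

\begin{lemma}\label{korn}
For every dyadic cube $Q$,
\[
\nu_\pi(Q)\,\ell_Q\iint_{Q\times Q}|\Psi(x)-\Psi(x')|f(x)f(x')\rd x\rd x'\le C\iint_{Q\times Q}\delta_\xi(x,x')f(x)f(x')\rd x\rd x' .
\]
\end{lemma}

\begin{proof}
Let $B(x,z)=\psi(\pi z)-\psi(\pi x)-\Psi(x)\cdot\pi(z-x)$. By convexity $B\ge0$, and $B(x,z)+B(z,x)=\delta_\xi(x,z)$. Given $x,x',x_0,\dots,x_k\in Q$, set $e_i=\pi(x_i-x_0)$. Then
\[
\big(\Psi(x)-\Psi(x')\big)\cdot e_i=B(x,x_0)-B(x,x_i)-B(x',x_0)+B(x',x_i).
\]
Cramer's rule yields
\[
|\det(e_1,\dots,e_k)|\,|\Psi(x)-\Psi(x')|\le C\ell_Q^{k-1}\sum_{i=0}^k\big(\delta_\xi(x,x_i)+\delta_\xi(x',x_i)\big).
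\]
Integrate each of the $k+3$ points against $f\chi_Q$ and divide by $\ell_Q^{k-1}m_Q^{k+1}$.
\end{proof}

To sum over all scales at once we use the Wolff potential of the family $\mathcal N_\pi$,
\[
W_\pi=\sum_{Q\in\mathcal N_\pi}m_Q^{q-1}\ell_Q^{-s-1}\chi_Q,\qquad\text{so that}\qquad\int fW_\pi=\sum_{Q\in\mathcal N_\pi}a_Q .
\]

\begin{lemma}\label{static}
Let $Y\subset\R^d$ be measurable and suppose that $\pi_\#(f\chi_Y)\le\det\nabla^2\psi$ almost everywhere. Then
\[
\int fW_\pi\le2\int_{\R^d\setminus Y}fW_\pi+C\,\V(f,\xi).
\]
\end{lemma}

\begin{proof}
The cubes of $\mathcal N_\pi$ with $\int_{Q\setminus Y}f\ge m_Q/2$ contribute at most the first term on the right. Let $Q$ be one of the other cubes of $\mathcal N_\pi$. By the hypothesis and (b), the set $Y\cap\{\Psi\in B\}$ has mass at most $|B|$ for every ball $B\subset\R^k$. Take $B$ centered at $\Psi(x')$, with $|B|=m_Q/4$. Then $|\Psi(x)-\Psi(x')|\ge cm_Q^{1/k}$ for $x$ in a subset of $Q$ of mass at least $m_Q/4$. Lemma \ref{korn} now gives
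\[
a_Q=m_Q^{2+1/k}\ell_Q^{-s-1}\le C\ell_Q^{-s-2}\iint_{Q\times Q}\delta_\xi(x,x')f(x)f(x')\rd x\rd x' .
\]
It remains to sum over $Q$, using $\delta_\xi\ge0$ and $\sum_{Q\ni x,x'}\ell_Q^{-s-2}\le C|x-x'|^{-s-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $n\in\mathbb N$ and let $f(t,x)=\min\{\rho(t,x),n\}$ for $|x|\le n$ and $0<t<\min\{T,n\}$, with $f=0$ elsewhere. Let $W_\pi(t,\cdot)$ be the potential associated with $f(t,\cdot)$. It is jointly measurable, and it is bounded by \eqref{finite}. Set
\[
F=\pi_\#(fW_\pi),\qquad X=\int F=\iint fW_\pi\rd x\rd t<\infty .
\]
Suppose that $X>0$, and take $\phi$, $\kappa$ and $\xi$ from Lemma \ref{multiplier}. Define
\[
Y_t=\{x:\ W_\pi(t,x)>0\text{ and }\kappa(t,\pi x)\le W_\pi(t,x)\}.
\]
Then $\kappa\,\pi_\#(f\chi_{Y_t})\le F$. Where $F>0$, \eqref{MA} gives $\pi_\#(f\chi_{Y_t})\le\det\nabla_y^2\phi$. Where $F=0$ we have $\pi_\#(f\chi_{Y_t})=0$. Hence Lemma \ref{static} applies for almost every $t$, with $\psi=\phi(t,\cdot)$.

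Outside $Y_t$ we have $W_\pi\le\kappa(t,\pi x)$. Since $f\le\rho$ and $\delta_\xi\ge0$, it follows from \eqref{budget} that
\[
X\le2\iint\rho\,\kappa(t,\pi x)\rd x\rd t+C\int_0^T\V(\rho,\xi)\rd t\le C(XMP^k)^{\frac1{k+1}} .
\]
Thus $X\le CM^{1/k}P$. We sum over $\pi$, apply Lemma \ref{flat}, and let $n\to\infty$. By monotone convergence,
\begin{equation}\label{dyadic}
\int_0^T\mathcal A(\rho(t))\rd t\le CM^{\frac1k}P .
\end{equation}
Together with \eqref{wolff}, this proves the theorem. \qed

\subsection{Proof of Proposition \ref{compact}}

For dyadic $\ell$ and $f=\rho(t)$, H\"older's inequality gives
\[
\iint_{|x-y|\le\ell}f(x)f(y)\le C\sum_{\ell_Q=\ell}m_Q^2\le CM^{\frac1{k+1}}\Big(\sum_{\ell_Q=\ell}m_Q^q\Big)^{\frac k{k+1}}\le CM^{\frac1{k+1}}\mathcal A(f)^{\frac k{k+1}}\ell^D .
\]
Multiply by $\ell^{-s}$ and sum over $\ell\le2r$. Since $D-s=\frac{k-s}{k+1}>0$, estimate \eqref{noconc} follows from \eqref{dyadic}. By lower semicontinuity it also holds for $\mu_t$.

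The kernel of $\V(\cdot,\xi)$ is bounded by $\|\nabla\xi\|_\infty|x-y|^{-s}$. Cut it off continuously in $\{|x-y|<r\}$. By \eqref{noconc}, the resulting error tends to zero with $r$, uniformly in $n$ and also for $\mu_t$. The truncated kernel belongs to $C_0(\R^{2d})$, so its integrals converge for almost every $t$. Dominated convergence in time completes the proof. \qed

\section{Optimality for the pressureless system}\label{sec:opt}

We construct densities that concentrate at the rate $D$ and can be held together by a positive stress of bounded total trace. Convex integration then converts this stress into kinetic energy. The hypothesis of Theorem \ref{sharp} is assumed throughout the section.

\subsection{Monotone fields}

Boxes are closed and parallel to the axes, and vector fields are smooth. If $\xi$ is monotone on a box $U$, we put
\[
\omega(U)=\sup_{x,y\in U}\delta_\xi(x,y).
\]
The function $\delta_\xi$ does not change when a rigid field, that is, an affine field with antisymmetric gradient, is added to $\xi$. It is also affine invariant: the field $B^\top\xi(Bx+z)$ has the function $\delta_\xi(Bx+z,By+z)$.

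For $1\le n\le d$ we identify $\R^n$ with $\R^n\times\{0\}$, split $x=(x',x'')$ and $\xi=(\xi',\xi'')$ accordingly, and write
\[
U=[-1,1]^d,\qquad U^n_\eps=[-1,1]^n\times[-\eps,\eps]^{d-n},\qquad Z^n_h=h\Z^n\cap[-\tfrac13,\tfrac13]^n .
\]

\begin{lemma}\label{vertex}
Let $z\in\R^n$. Let $\xi$ be monotone on $z+[-3h,3h]^n\times[-e,e]^{d-n}$, with $|\xi''|\le L$ there. Let $\Gamma_z$ be the sum of $\delta_\xi(v,w)$ over all vertices $v,w\in z+\{-3h,3h\}^n$. After subtracting a rigid field of $\R^n$ from $\xi'$,
\[
|\xi'|\le C(\Gamma_z+eL)/h\qquad\text{on }z+[-2h,2h]^n\times[-e,e]^{d-n}.
\]
For $n=d$ the term $eL$ is absent.
\end{lemma}

\begin{proof}
A field on the vertices with $\delta\equiv0$ is rigid. Indeed, normalize it to vanish at one vertex, taken as the origin. Then $\xi'(v)\cdot w=-\xi'(w)\cdot v$, and the vertices $w$ span $\R^n$. By finite dimensionality and scaling, we may therefore assume that $|\xi'(v)|\le C\Gamma_z/h$ at every vertex.

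For $x$ in the smaller box, the inequality $\delta_\xi(x,v)\ge0$ gives $\xi'(x)\cdot(v-x')\le C(\Gamma_z+eL)$. Choose $v$ so that each coordinate of $v-x'$ has the sign of the corresponding coordinate of $\xi'(x)$. The left-hand side is then at least $h|\xi'(x)|$.
\end{proof}

In particular, if $\xi$ is monotone on $U$, we may subtract a rigid field so that
\begin{equation}\label{normal}
|\xi|\le C\omega(U)\qquad\text{on }\tfrac23U .
\end{equation}

\begin{lemma}\label{packing}
Let $0<r\le h\le\frac1{10}$. For each $z\in Z_h^n$, let $F_z$ be a translate of $rU^n_h$ with center in $z+[-h,h]^n$. If $\xi$ is monotone on $U$, then
\[
\sum_{z\in Z^n_h}\omega(F_z)\le C\,r\,h^{1-n}\,\omega(U).
\]
\end{lemma}

\begin{proof}
Assume \eqref{normal}. Lemma \ref{vertex} with $e=rh$ gives $\omega(F_z)\le C\big(r\Gamma_z/h+rh\,\omega(U)\big)$. It therefore suffices to prove that $\sum_z\Gamma_z\le Ch^{2-n}\omega(U)$.

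Fix distinct $v,w\in\{-3h,3h\}^n$. The set $Z^n_h$ splits into maximal arithmetic progressions of step $w-v$. There are at most $Ch^{1-n}$ of them, since each starts within $6h$ of the boundary of $[-\frac13,\frac13]^n$. Along each progression the sum of $\delta_\xi(z+v,z+w)$ telescopes, and it is at most $Ch\,\omega(U)$ by \eqref{normal}.
\end{proof}

\subsection{Concentrating densities}

The first step is to thicken a piece of a plane at bounded cost. We do this with a self-affine set, since a uniform slab may be too expensive.

\begin{lemma}\label{thin}
Let $k\le n\le d$ and $0<\eps\le1$. There is a smooth probability density $\mu$ supported in $U^n_\eps$ such that $\V(\mu,\xi)\le C\omega(U^n_\eps)$ for every $\xi$ monotone on $U^n_\eps$. The constant does not depend on $\eps$.
\end{lemma}

By scaling, a copy of $\mu$ of mass $m$ in a box $F=z+\ell U^n_\eps$ satisfies
\begin{equation}\label{scaled}
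\V\le Cm^2\ell^{-s-2}\omega(F).
\end{equation}

\begin{proof}
We use descending induction on $n$. For $n=d$, fix any smooth probability density $\mu$ supported in $\frac23U$. Then $\V(\mu,\xi)=-2\int\mu\,\xi\cdot\nabla K_\alpha*\mu$, and \eqref{normal} applies.

Let $k\le n<d$, so that $s<n-\frac1{n+1}$. For a large integer $j$, put $h=j^{-n}$ and $r=h/(4j)$. Let $N$ be the number of points of $Z^{n+1}_h$, which is comparable to $h^{-n-1}$. At most $j^n$ of these points share the same first $n$ coordinates, and we shift those by distinct vectors of $\frac hj\{0,\dots,j-1\}^n$. Let $F_z$ be the translate of $rU_h^{n+1}$ centered at the shifted point $z$. The centers project to distinct points of $4r\Z^n$, so the projections of the boxes $F_z$ on $\R^n$ are at distance at least $2r$ from one another.

Start with the box $U^n_\eps$ as generation $0$. Every box is the image of $U$ under an affine map with positive diagonal matrix, and we define its children to be the images of the $F_z$. By affine invariance and Lemma \ref{packing}, the $N^i$ boxes $F$ of generation $i$ satisfy
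\[
\sum_F\omega(F)\le(C_0rh^{-n})^i\,\omega(U^n_\eps),
\]
with $C_0$ independent of $j$. Each box of generation $J$ contains a translate of $\eps r^JU^{n+1}_{h^J}$. Place in it a copy, of mass $N^{-J}$, of the density given by the induction hypothesis. Let $\mu$ be the sum of these copies.

Points in different children of a box of generation $i$ are at distance at least $r^{i+1}$. Sort the pairs of points by the last generation in which they share a box, and use \eqref{scaled} for generation $J$. This gives
\[
\V(\mu,\xi)\le\Big(r^{-s-2}\sum_{i<J}\vartheta^i+C\eps^{-s-2}\vartheta^J\Big)\omega(U^n_\eps),
\]
where
\[
\vartheta=C_0N^{-2}r^{-s-1}h^{-n}\le Ch^{\,n+2-(s+1)(n+1)/n}.
\]
The last exponent is positive precisely because $s<n-\frac1{n+1}$. Fix $j=j(d,\alpha,n)$ so that $\vartheta\le\frac12$, and then choose $J$ so that $\eps^{-s-2}\vartheta^J\le1$.
\end{proof}

Now let $h$ be small and put $r=h^{(k+1)/(s+1)}$. Since $s<k$, we may assume that $r\le h/4$. The set $h\Z^k\cap[-\frac14,\frac14]^k$ has $N$ points, with $N$ comparable to $h^{-k}=r^{-D}$. For each such point $z$, place in $z+rU^k_h$ a copy of mass $1/N$ of the density of Lemma \ref{thin}. Call the sum $\mu_h$.

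On the $N$ disjoint balls $B(z,r)$ we have $K_b*\mu_h\ge c_bN^{-1}r^{b-d}$. Also, the support of $\mu_h$ has measure at most $CNr^d$. Hence
\begin{equation}\label{blow}
\|K_b*\mu_h\|_{L^p}^p\ge c_{b,p}\,r^{\,bp-(d-D)(p-1)},\qquad\|\mu_h\|_{L^p}^p\ge c_p\,r^{-(d-D)(p-1)} .
\end{equation}

\begin{lemma}\label{confine}
There is a smooth symmetric tensor $\Sigma_h$, supported in $5U$, such that $\nabla\cdot\Sigma_h=0$ and $\Sigma_h\ge S_\alpha(\mu_h)-CI_d$. The constant does not depend on $h$.
\end{lemma}

\begin{proof}
Let the symmetric gradient of $\xi$ be positive semi-definite on $4U$. Then $\xi$ is monotone there. We first show that
\begin{equation}\label{lattice}
\V(\mu_h,\xi)\le C\omega(U).
\end{equation}
By \eqref{scaled} and Lemma \ref{packing}, pairs of points in the same box contribute at most
\[
CN^{-2}r^{-s-2}\,rh^{1-k}\omega(U)\le Ch^{k+1}r^{-s-1}\omega(U)=C\omega(U).
\]
All other pairs are at distance at least $h/2$. Let $\ell=2^ih\le\frac1{10}$ with $i\ge1$. A pair with $\ell/4\le|x-y|<\ell/2$ lies in one of the boxes $z+\ell U^k_\ell$, $z\in Z^k_\ell$, and each such box has mass at most $C\ell^k$. By Lemma \ref{packing}, these pairs contribute at most $C\ell^{2k}\ell^{-s-2}\ell^{2-k}\omega(U)=C\ell^{k-s}\omega(U)$, which is summable in $\ell$. The remaining pairs are at distance at least $\frac1{40}$. This proves \eqref{lattice}.

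Next, apply Lemma \ref{vertex} with $n=d$ and mesh $1$. It gives $\omega(U)\le C\Gamma_z$ for every $z\in U$. Each term of $\Gamma_z$ is at most a constant times the mean of $\nabla\cdot\xi$ on a segment in $4U$. Averaging over $z\in U$ yields $\omega(U)\le C\int_{4U}\nabla\cdot\xi$. By \eqref{virial} and \eqref{lattice}, there is a constant $C_1$ such that
\[
\int\big(C_1\chi_{4U}I_d-S_\alpha(\mu_h)\big):\nabla\xi\rd x\ge0 .
\]

The left-hand side is thus a positive linear functional on the space of symmetric gradients. This is a subspace of the continuous symmetric tensors on $4U$, and it contains $I_d$. By the extension theorem of M. Riesz, the functional is represented by a positive semi-definite matrix-valued measure $R_1$ on $4U$. In other words, $S_\alpha(\mu_h)+R_1-C_1\chi_{4U}I_d$ is divergence-free in $\R^d$. Since $S_\alpha(\mu_h)$ is uniformly continuous, a sufficiently fine mollification of this tensor has the required properties.
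\end{proof}

\subsection{Two auxiliary facts}

Let $G(x)=e^{-|x|^2/2}$. If $0\le f\le\Theta G$ for some function $\Theta$, then
\begin{equation}\label{gauss}
|S_\alpha(f)(x)|\le G(x)\int_{1/2}^1\!\int\Theta(x+(\theta-1)y)\,\Theta(x+\theta y)\,G(x+\theta y)^{1/2}\,|y|^{-s}\rd y\rd\theta .
\end{equation}
Indeed, the symmetry $(\theta,y)\mapsto(1-\theta,-y)$ reduces the integral in \eqref{J} to $\theta\ge\frac12$. In that range, convexity gives $|x|^2\le|x+(\theta-1)y|^2+\frac12|x+\theta y|^2$. The same estimate holds for every dilate of $G$. In particular, $S_\alpha(G)\le CGI_d$.

The second fact is the convex integration lemma of Chen, Vasseur and Yu \cite[Section 3]{CVY}, which builds on \cite{DS}.

\begin{proposition}\label{CI}
Let $d\ge2$ and let $O\subset\R^{1+d}$ be a box. Let $\rho>0$, the vector field $m$ and the positive definite symmetric tensor $R$ be continuous on $O$. There exist a bounded field $\tilde m$ and a bounded trace-free symmetric tensor $\tilde U$, both vanishing outside $O$, such that $\nabla\cdot\tilde m=0$ and $\partial_t\tilde m+\nabla\cdot\tilde U=0$ in the sense of distributions, and
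\[
\frac{(m+\tilde m)\otimes(m+\tilde m)}\rho=\frac{m\otimes m}\rho+R+\tilde U\qquad\text{almost everywhere in }O .
\]
\end{proposition}

Suppose that $\rho>0$, $m$ and $R>0$ are continuous on $[0,T]\times\R^d$ and solve
\begin{equation}\label{sub}
\partial_t\rho+\nabla\cdot m=0,\qquad\partial_tm+\nabla\cdot\Big(\frac{m\otimes m}\rho+p(\rho)I_d+S_\alpha(\rho)+R\Big)=0 .
\end{equation}
Apply Proposition \ref{CI} in each box of a tiling of $[0,T]\times\R^d$, and set $u=(m+\tilde m)/\rho$. Then $(\rho,u)$ solves \eqref{ER} in the sense of distributions, with the same density and with
\begin{equation}\label{kinetic}
\rho|u|^2=|m|^2/\rho+\tr R\qquad\text{almost everywhere}.
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

Translate $\mu=\mu_h$ and $\Sigma_h$ so that $\mu$ has barycenter $0$. Both are then supported in a ball $B_L$ with $L=L(d)$. Let $g$ be a smooth radial function with $0<g\le G$, such that $g\le\eps$ on $B_{L+1}$ and $g=G$ outside $B_{L+2}$. Put $\rho_0=\mu+g$.

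Let $H(f_1,f_2)$ be the tensor \eqref{J} with the weight $|y|^{\alpha-d-2}$ replaced by $1$. For densities with barycenter $0$ and masses $M_1,M_2$, the computation leading to \eqref{virial} gives $\nabla\cdot H(f_1,f_2)=-x(M_2f_1+M_1f_2)$. Separating $|y|\ge1$ from $|y|<1$, we find
\[
J_\alpha(\mu,g)\le H(\mu,g)+\eps J_\alpha(\mu,\chi_{B_{L+1}})\le H(\mu,g)+\chi_{B_{L+1}}I_d ,
\]
provided $\eps$ is small enough in terms of $h$.

The function $\varpi(x)=\int_{|x|}^\infty rg(r)\rd r$ satisfies $\nabla\varpi=-xg$ and $\varpi\ge cG$. For a large constant $\Lambda$, define
\[
\Sigma=\Sigma_h+H(\mu,g)+\tfrac12\big(\Lambda-\|g\|_1\big)H(\mu,\mu)+(\Lambda-1)\varpi I_d .
\]
This tensor is continuous and integrable, and $\nabla\cdot\Sigma=-\Lambda x\rho_0$. Since $S_\alpha(\rho_0)=S_\alpha(\mu)+J_\alpha(\mu,g)+S_\alpha(g)$, Lemma \ref{confine} and \eqref{gauss} give
\[
\Sigma-S_\alpha(\rho_0)\ge\big(c(\Lambda-1)-C\big)GI_d .
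\]
We fix $\Lambda$, independently of $h$, so that the right-hand side is positive.

Let $I_0=\int|x|^2\rho_0\le C$ and $E_0=\frac12\int\rho_0K_\alpha*\rho_0$. Then $sE_0=\int\tr S_\alpha(\rho_0)\le\int\tr\Sigma=\Lambda I_0$. Therefore the number $\nu=(2-s)E_0/(\Lambda I_0)$ satisfies $|\nu|\le\lambda_0-2$, where $\lambda_0=2+|2-s|/s$. Let $a(t)$ solve
\[
a\ddot a=\Lambda\lambda,\qquad\lambda=\lambda_0-\dot a^2/\Lambda+\nu(1-a^{-s}),\qquad a(0)=1,\quad\dot a(0)=0 .
\]
As long as $a\ge1$ and $\dot a^2\le\Lambda$, we have $1\le\lambda\le2\lambda_0$. These conditions therefore persist up to $T=1/(2\lambda_0\sqrt\Lambda)$, and $1\le a\le2$ on $[0,T]$. Set
\[
\rho=a^{-d}\rho_0(x/a),\qquad m=\rho\,\frac{\dot a}ax,\qquad R=a^{-d}\big(\lambda\Sigma-a^{-s}S_\alpha(\rho_0)\big)(x/a).
\]
Then $R>0$ and $R+S_\alpha(\rho)=\lambda a^{-d}\Sigma(x/a)$. The divergence of this tensor is $-\rho\ddot ax/a$, so \eqref{sub} holds with $p=0$.

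By \eqref{kinetic}, the energy of the resulting weak solution is, for almost every $t$,
\[
\tfrac12I_0(\dot a^2+\Lambda\lambda)+\big(1-\tfrac s2\big)a^{-s}E_0=\tfrac12\Lambda I_0(\lambda_0+\nu)\le C .
\]
Its mass is at most $1+\|G\|_1$. Finally, $\rho(t)\ge a^{-d}\mu(\cdot/a)$ with $1\le a\le2$. The theorem follows from \eqref{blow} as $h\to0$. \qed

\section{Optimality of the exponent \texorpdfstring{$\gamma+1/d$}{gamma+1/d}}\label{sec:gamma}

The example is a fine lattice of gas balls which implode in turn, so that only a small fraction of them is active at any time. In this section constants may also depend on $\gamma$.

\subsection{A periodic implosion}

Let $r_0$ be small, and set
\[
V=r_0^{-d(\gamma-1)/2},\qquad\eps=1/\log(1/r_0),\qquad\varphi(y)=(1-|y|^2)_+^{1/(\gamma-1)} .
\]
Let $\bar r(\tau)$ solve
\[
\bar r\,\ddot{\bar r}=\frac{2^{\gamma+1}\gamma}{\gamma-1}\,\bar r^{-d(\gamma-1)},\qquad\bar r(0)=r_0,\quad\dot{\bar r}(0)=0 .
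\]
Then $\dot{\bar r}^2$ is a fixed multiple of $V^2-\bar r^{-d(\gamma-1)}$, and $\bar r$ is comparable to $r_0+V|\tau|$. Fix a smooth nondecreasing $\zeta$ with $\zeta(r)=r$ for $r\le\frac18$ and $\zeta(r)=\frac14$ for $r\ge\frac12$. The function $r=\zeta(\bar r)$ equals $\frac14$ for $|\tau|\ge C_1/V$. Extend it from $[-V/2,V/2]$ with period $V$, and define
\[
\sigma=\eps r^{-d}\varphi(y/r),\qquad v=\frac{\dot r}ry,\qquad\varpi=\frac{\gamma-1}{2\gamma}\,\eps\,\ddot r\,r^{1-d}\varphi^\gamma(y/r).
\]
Since $\nabla\varphi^\gamma=-\frac{2\gamma}{\gamma-1}y\varphi$, we have
\begin{equation}\label{ball}
\partial_\tau\sigma+\nabla\cdot(\sigma v)=0,\qquad\partial_\tau(\sigma v)+\nabla\cdot(\sigma v\otimes v)+\nabla\varpi=0 .
\end{equation}

Let $\chi(\tau)$ be the indicator of the set $\{\dist(\tau,V\Z)\le C_1/V\}$. While $\bar r\le\frac18$ we have $\varpi\ge2^\gamma\sigma^\gamma$. At other times $r\ge\frac18$ and $|\ddot r|\le CV^2\chi$. Hence
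\begin{equation}\label{ballbounds}
\varpi\ge2^\gamma\sigma^\gamma-C-C_2V^2\chi,\qquad\int\sigma|v|^2+|\varpi|\rd y\le CV^2\chi .
\end{equation}
In each period, $r\le2r_0$ during a time of order $r_0/V$. Thus, for $p>1$,
\begin{equation}\label{ballp}
\frac1V\int_0^V\!\!\int\sigma^p\rd y\rd\tau\ge c_p\,\eps^p\,r_0^{d(1-p)+1}V^{-2}=c_p\,\eps^p\,r_0^{-d(p-\gamma-1/d)} .
\end{equation}

\subsection{Proof of Theorem \ref{sharpgamma}}

Let $w>0$ be small in terms of $r_0$, with $1/w$ an integer. For each $z\in w\Z^d\cap[0,1)^d$, evaluate $(\sigma,v,\varpi)$ at
\[
\tau=t/w-Vz_1,\qquad y=(x-z)/w .
\]
These copies occupy disjoint balls. Together they define functions $(\sigma_w,v_w,\varpi_w)$, which solve \eqref{ball} in the variables $(t,x)$. At any time, the fraction of copies with $\chi=1$ is at most $CV^{-2}$. By \eqref{ballbounds},
\begin{equation}\label{energyw}
\int\sigma_w+\sigma_w|v_w|^2+|\varpi_w|\rd x\le C .
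\end{equation}
The copies with $\chi=1$ lie in the set where $\dist\big(\frac t{Vw}-x_1,\Z\big)\le2C_1V^{-2}$.

We now compensate the negative part of $\varpi_w$. Choose a smooth $1$-periodic function $B$ with $B''\ge C_2V^2$ within distance $2C_1V^{-2}$ of $\Z$, and with $B''\ge-C$ everywhere. Then $\int_0^1|B''|\le2C$. Let $0\le\eta\le1$ be a fixed cutoff equal to $1$ on $[-1,2]^d$, and put
\[
\Phi(t,x)=(Vw)^2B\Big(\frac t{Vw}-x_1\Big)\eta(x).
\]
The functions $\Delta\Phi$ and $\nabla\partial_t\Phi$ tend to zero uniformly as $w\to0$, while
\begin{equation}\label{corrector}
\partial_t^2\Phi+\varpi_w\ge2^\gamma\sigma_w^\gamma-C\eta,\qquad\int|\partial_t^2\Phi|\rd x\le C .
\end{equation}

Finally, we add an expanding background. For a constant $\Lambda\ge1$, let $T=\Lambda^{-1/2}$ and $a=1+\Lambda t^2/2$, so that $1\le a\le\frac32$ on $[0,T]$. With $g=a^{-d}G(x/a)$ and $u_g=\dot ax/a$, define
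\begin{gather*}
\rho=g+\Delta\Phi+\sigma_w,\qquad m=gu_g-\nabla\partial_t\Phi+\sigma_wv_w,\\
\Pi=gu_g\otimes u_g+\sigma_wv_w\otimes v_w+\big(\Lambda ag+\partial_t^2\Phi+\varpi_w\big)I_d .
\end{gather*}
Each of the three components solves $\partial_t\rho+\nabla\cdot m=0$ and $\partial_tm+\nabla\cdot\Pi=0$, and so does their sum. Thus \eqref{sub} holds with the continuous tensor
\[
R=\Pi-\frac{m\otimes m}\rho-\rho^\gamma I_d-S_\alpha(\rho).
\]

It remains to show that $R>0$. In what follows, $C$ is independent of $r_0$ and $\Lambda$, and $w$ is small in terms of both. First, $|\Delta\Phi|\le g/2$, so $\rho>0$. By the subadditivity of $(\rho,m)\mapsto m\otimes m/\rho$,
\[
\frac{m\otimes m}\rho\le gu_g\otimes u_g+\sigma_wv_w\otimes v_w+gI_d,\qquad\text{and also}\qquad\rho^\gamma\le2^\gamma\sigma_w^\gamma+Cg .
\]

For the Riesz stress, note that $\sigma\le\eps\max\{r_0,|y|\}^{-d}$. By the choice of $\eps$, the integral of this bound over $[-\frac12,\frac12]^d$ is at most $C$. Hence $\rho\le\Theta(x/w)\,G(x/a)$, where $\Theta$ is a positive $\Z^d$-periodic trigonometric polynomial, independent of $t$ and $w$, with mean at most $C$. Insert this in \eqref{gauss}, bound the inner Gaussian by $G_1=G(\cdot/2)^{1/2}$, and expand both factors $\Theta$. The constant term contributes at most $CG(x/a)$. The term with frequencies $(n_1,n_2)\ne(0,0)$ contributes at most a multiple of
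\[
G(x/a)\int_{1/2}^1\Big|\widehat{F_{x,\theta}}\Big(\frac{(\theta-1)n_1+\theta n_2}w\Big)\Big|\rd\theta,\qquad F_{x,\theta}(y)=G_1(x+\theta y)\,|y|^{-s}.
\]
The functions $F_{x,\theta}$ depend continuously on $(x,\theta)$ in $L^1$ and tend to zero in $L^1$ as $|x|\to\infty$. They form a relatively compact set, on which the Riemann-Lebesgue lemma holds uniformly. The vector $(\theta-1)n_1+\theta n_2$ vanishes for at most one $\theta$, so the integral tends to zero with $w$, uniformly in $x$. We conclude that $S_\alpha(\rho)\le CgI_d$ for small $w$.

Together with \eqref{corrector}, these bounds give $R\ge(\Lambda-C)gI_d$. Fix $\Lambda=C+1$, which also fixes $T$. Proposition \ref{CI} provides a weak solution with density $\rho$. By \eqref{kinetic},
\[
\rho|u|^2+d\rho^\gamma+\tr S_\alpha(\rho)=\tr\Pi .
\]
Its mass and energy are therefore bounded independently of $r_0$, by \eqref{energyw} and \eqref{corrector}. Since $\rho\ge\sigma_w$, estimate \eqref{ballp} shows that $\iint\rho^p\to\infty$ as $r_0\to0$ for every $p>\gamma+\frac1d$. For the isentropic Euler system, omit $S_\alpha(\rho)$ from the definition of $R$. \qed

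\end{document}
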